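\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tF}{\tilde{F}}

\begin{document}

\begin{center}
{\Large\bf The gauge-invariant action of the tensor hierarchy\\[2mm] in arbitrary dimensions}

\vspace{6mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\bf Abstract}
\end{center}

\begin{quotation}
We construct the complete gauge-invariant action of generic bosonic tensor
hierarchies in any dimension $d\geq 3$. We first encode the Bianchi identities,
which may be polynomials of any degree, in a $(d+1)$-form Hamiltonian, so that
the constraints on the deformation tensors become one master equation. After
solving the identities for the field strengths of all ranks, we give a closed
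formula for the Chern--Simons term. The resulting equations of motion are the
Bianchi identities evaluated on the duality relations, in any symplectic frame
and also in the presence of chiral forms. Conversely, a Chern--Simons term with
the required variation exists only if the hierarchy has a Hamiltonian. In $d=8$
we obtain explicitly the 6- and 7-form field strengths and the full action of
the general gauged theory of Lasso Andino and Ort\'{\i}n, and we find that the
two conditions on the gauging that they required for an action to exist are not
needed.
\end{quotation}

\tableofcontents

\section*{Introduction}

The gaugings and massive deformations of a field theory can be studied all at
once by means of the embedding tensor. The price is a tower of potentials of
increasing rank, the tensor hierarchy \cite{dWS,dWNS}, whose Bianchi identities
encode the dynamics once duality relations are imposed. Actions for these
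systems have been found one dimension at a time: for generic field content in
$d=4$ \cite{dWST,BHHHO} and $d=5,6$ \cite{HO}, and for particular theories such
as maximal $d=7$ supergravity \cite{SW}. The difficult part is the Chern--Simons
(CS) term, whose size grows quickly with $d$.

The generic 8-dimensional hierarchy was constructed by Lasso Andino and
Ort\'{\i}n \cite{LO}. They determined its Bianchi identities and constraints,
the field strengths up to rank 5 and part of the 6-forms. Their action lacks the
CS terms made only of 1- and 2-forms. Moreover, they concluded that it exists
only if the gauge generators do not mix electric and magnetic 3-forms,
\begin{equation}\label{old}
X_{I\,ab}=X_{I}{}^{ab}=0\, .
\end{equation}
The CS terms were studied further in Ref.~\cite{LO2} for the SO$(3)$ gaugings of
maximal supergravity, in which the 3-forms are neutral. The exceptional field
theory of Ref.~\cite{HW} provides, for the maximal field content, a
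pseudo-action whose CS term is a 9-dimensional integral.

The kinematics is better understood. When the Bianchi identities are at most
quadratic they define a differential graded Lie algebra, and all the field
strengths follow from an exponential formula \cite{CJLP,GHP,BH}. The generic
$d=8$ hierarchy has cubic terms and is not of this type. Polynomial identities
are described by a nilpotent derivation \cite{GS}, and potentials can be seen as
homotopies from the field strengths to zero \cite{GSS,Gio}. We borrow both
ideas. We also borrow the idea that a gauge theory is governed by a graded
Hamiltonian in one dimension more \cite{AKSZ}. Pulmann, \v{S}evera and Valach
\cite{PSV} turned it into a general scheme that produces Batalin--Vilkovisky
actions once two boundary conditions and a resolution of one of them are
supplied, and Ref.~\cite{EJM} applied a related method to Abelian forms. As far
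as we know, none of these approaches has produced the action of the generic
embedding-tensor hierarchy.

In this paper we find that action for every $d\geq 3$. Our results are the
following.
\begin{enumerate}
\item If the Bianchi identities derive from a Hamiltonian,
  Eq.~(\ref{ham}), the Lagrangian (\ref{L}), with the polynomial CS term
  (\ref{LCS}), is gauge invariant up to a total derivative. Its equations of
  motion are locally equivalent to the duality relations together with the
  Einstein and scalar equations. There is no restriction on the symplectic
  frame, and chiral forms are allowed.
\item The Hamiltonian is also necessary: without it no CS term has the required
  variation (\ref{varCS}).
\item The Bianchi identities of Ref.~\cite{LO} are the most general ones with a
  Hamiltonian in $d=8$, and their constraints are its master equation. Every
  solution of the constraints has an action, Eqs.~(\ref{S8})--(\ref{L34}),
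  whether or not Eq.~(\ref{old}) holds.
\end{enumerate}

Section~\ref{s1} defines the hierarchies and their Hamiltonians. In
Section~\ref{s2} we solve the Bianchi identities, and in Section~\ref{s3} we
construct the action and prove the first two statements. Section~\ref{s4} is
devoted to $d=8$ and Section~\ref{s5} contains our conclusions. The
8-dimensional Bianchi identities, constraints and gauge transformations are
listed in the Appendix.

\section{Generic hierarchies in $d$ dimensions}\label{s1}

\subsection{Bianchi identities}

We denote all the field strengths, electric and magnetic, by $z^{\alpha}$. They
are finite in number and have ranks $1\leq|\alpha|\leq d-1$. Those of rank 2 are
called $F^{I}$. It is useful to include among the $z^{\alpha}$, as the only
members of rank 1, the gauge connections
$\cA^{A}=A^{I}\vartheta_{I}{}^{A}$. Unless otherwise stated, $A,B,C$ run over
the gauge algebra $\mathfrak{h}$, which is the image of the embedding tensor
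$\vartheta$, with $[T_{A},T_{B}]=f_{AB}{}^{C}T_{C}$. The Bianchi identities
are\footnote{Wedge products are implicit, and $F^{IJ}=F^{I}F^{J}$ etc. The
symbol $\simeq$ means equality up to an exact form. All our statements are
local.}
\begin{equation}\label{bianchi}
\cB^{\alpha}\equiv \dd z^{\alpha}-Q^{\alpha}(z)=0\, ,
\end{equation}
with
\begin{equation}\label{Qform}
Q^{A}=\tfrac12 f_{BC}{}^{A}\cA^{BC}+\vartheta_{I}{}^{A}F^{I}\, ,
\qquad
Q^{\alpha}=\cA^{A}T_{A}{}^{\alpha}{}_{\beta}z^{\beta}+q^{\alpha}(z)
\quad (|\alpha|\geq 2)\, .
\end{equation}
Here $q^{\alpha}$ is any polynomial of rank $|\alpha|+1$ with constant
coefficients that does not contain $\cA$. In terms of
$\cD=\dd-\cA^{A}T_{A}$ we have $\cD z^{\alpha}=q^{\alpha}$. The linear part of
$Q^{\alpha}$, which we call $Z$, consists of the embedding tensor and the
St\"uckelberg couplings.

Let $\partial_{\alpha}$ be the left derivative with respect to $z^{\alpha}$ and
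$Q=Q^{\alpha}\partial_{\alpha}$. By a \emph{hierarchy} we mean a system of this
form with
\begin{equation}
Q^{2}=0\, .
\end{equation}
As is customary, this is imposed as a polynomial identity, without discarding
terms of rank greater than $d$.

A set of forms $\xi^{\alpha}$ of ranks $|\alpha|+k$ will be called a multiplet
of weight $k$. We define
\begin{equation}
\partial_{\xi}\equiv\xi^{\alpha}\partial_{\alpha}\, ,
\qquad
\nabla\xi\equiv \dd\xi-(-1)^{k}\partial_{\xi}Q\, ,
\end{equation}
where $\partial_{\xi}$ is a derivation of degree $k$ that does not act on the
multiplets in other derivations. Differentiating $\cB$ and using $Q^{2}=0$ we
find, for arbitrary forms $z$,
\begin{equation}\label{BB}
\nabla\cB=0\, .
\end{equation}
If $\cB=0$, the Leibniz rule gives, for any polynomial $f(z)$,
\begin{equation}\label{leib}
\dd\,\partial_{\xi}f=\partial_{\nabla\xi}f+(-1)^{k}\partial_{\xi}(Qf)\, ,
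\end{equation}
and the choice $f=Q^{\alpha}$ shows that $\nabla^{2}=0$ in that case.

\subsection{The Hamiltonian and the master equation}

Duality relations pair the field strengths of ranks $p$ and $d-p$. We describe
the pairing by a constant, invertible, $\mathfrak{h}$-invariant matrix
$\omega_{\alpha\beta}=-(-1)^{|\alpha||\beta|}\omega_{\beta\alpha}$ that vanishes
unless $|\alpha|+|\beta|=d$. We split
\begin{equation}
(z^{\alpha})=(e^{r},G^{i},\tilde e_{r})
\end{equation}
into ranks smaller than, equal to and greater than $d/2$, and choose the basis
so that the entry of $\omega$ with row $e^{r}$ and column $\tilde e_{s}$ is
$\delta_{r}^{s}$. The partner of $\cA^{A}$ is the $(d-1)$-form $K_{A}$. For
multiplets $\xi,\eta$ of weights $k,l$ we set
\begin{equation}
(\xi,\eta)\equiv(-1)^{l|\alpha|}\xi^{\alpha}\omega_{\alpha\beta}\eta^{\beta}\, .
\end{equation}
This product is antisymmetric when $k=l=0$.

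We say that the hierarchy has a \emph{Hamiltonian} if there is a polynomial
$\Theta(z)$ of rank $d+1$ such that
\begin{equation}\label{ham}
\partial_{\alpha}\Theta=(-1)^{|\alpha|+1}\omega_{\alpha\beta}Q^{\beta}\, .
\end{equation}
Then $\partial_{\alpha}(Q\Theta)=-2\omega_{\alpha\beta}Q^{2}z^{\beta}$, so that
$Q^{2}=0$ is equivalent to the master equation \cite{AKSZ}
\begin{equation}\label{master}
Q\Theta=0\, .
\end{equation}
The dependence of $\Theta$ on $\cA$ is fixed by Eq.~(\ref{Qform}):
\begin{equation}\label{Theta}
\Theta=\tfrac12 f_{AB}{}^{C}\cA^{AB}K_{C}+\cA^{A}\mu_{A}+\Theta_{0}\, ,
\end{equation}
where $\mu_{A}$ is bilinear in field strengths of complementary ranks, and
neither $\mu_{A}$ nor $\Theta_{0}$ contains $\cA$.

Equation~(\ref{ham}) can be written in either of the forms
\begin{equation}\label{ham2}
(\xi,Q)=-\partial_{\xi}\Theta\, ,\qquad (Q,\eta)=(-1)^{l}\partial_{\eta}\Theta\, .
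\end{equation}
They give $(\xi,\partial_{\eta}Q)=-\partial_{\xi}\partial_{\eta}\Theta$ and
$(\partial_{\xi}Q,\eta)=(-1)^{l}\partial_{\xi}\partial_{\eta}\Theta$. Therefore,
for arbitrary $z$, we can integrate $\nabla$ by parts:
\begin{equation}\label{parts}
(\nabla\xi,\eta)+(-1)^{k}(\xi,\nabla\eta)=\dd(\xi,\eta)\, .
\end{equation}

\section{Field strengths and gauge transformations}\label{s2}

The Hamiltonian plays no role in this section.

\subsection{Solving the Bianchi identities}\label{s21}

To each $z^{\alpha}$ with $|\alpha|\geq2$ we associate a potential $U^{\alpha}$
of rank $|\alpha|-1$. Let $U_{p}$ be the multiplet of weight $-1$ whose only
non-vanishing components are the $p$-form potentials. Starting from $z=0$, we
switch on the potentials one rank at a time. For $p=1,2,\dots,d-2$ we solve
\begin{equation}\label{flow}
\dot z=\nabla U_{p}=\dd U_{p}+\partial_{U_{p}}Q(z)\, ,\qquad 0\leq t\leq 1\, ,
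\end{equation}
taking as initial value the final value of the previous step.\footnote{For
quadratic $Q$ this is an ordered version of the exponential formula of
Refs.~\cite{GHP,BH}. In general it is a homotopy of the kind used in
Refs.~\cite{GSS,Gio}. The ordering selects the potentials of Ref.~\cite{LO}.}
The equation for $z^{\alpha}$ only involves field strengths of lower rank, so
the solution takes a finite number of integrations of polynomials in $t$. The
field strengths are, by definition, the values at the end of the last step. One
gets $\cA^{A}=A^{I}\vartheta_{I}{}^{A}$ and
$z^{\alpha}=\dd U^{\alpha}+\cdots$, where the omitted terms only contain
derivatives of potentials of lower rank than $U^{\alpha}$.

To see that they solve Eq.~(\ref{bianchi}), consider the forms
$\hat z=z+\dd t\,U_{p}$ on the product of spacetime and the interval.
Equation~(\ref{flow}) says that $\cB(\hat z)$ has no $\dd t$ component. The
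$\dd t$ component of the identity (\ref{BB}) for $\hat z$ then expresses
$\dot\cB^{\alpha}$ as a linear combination of the $\cB^{\beta}$ with
$|\beta|<|\alpha|$. Since $\cB=0$ initially, it vanishes at all times and in all
the steps, and so does $\cB(\hat z)$. The argument holds on a manifold of any
dimension. For the identity of a given $z^{\alpha}$, it only needs $Q^{2}=0$ on
the field strengths of rank up to $|\alpha|$.

\subsection{Variations and gauge transformations}\label{s22}

Let the potentials depend on a parameter $s$, with $\delta=\partial/\partial s$,
and regard them as forms with no $\dd s$ component on the product of spacetime
and the $s$-line. Their field strengths on this space are $z+\dd s\,\Delta$,
which defines the covariant variations $\Delta$. They form a multiplet of weight
$-1$ with $\Delta^{A}=0$ and
\begin{equation}
\Delta^{\alpha}=\delta U^{\alpha}
+\text{terms linear in the variations of lower rank}\, .
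\end{equation}
This relation is triangular, so the $\Delta^{\alpha}$ with $|\alpha|\geq2$ can
be prescribed freely. The $\dd s$ component of the Bianchi identities reads
\begin{equation}\label{dz}
\delta z=\nabla\Delta\, .
\end{equation}

The gauge parameters form a multiplet $\sigma$ of weight $-2$. Let $\lambda$ be
the multiplet of weight $-1$ whose only components are
$\lambda^{A}=\sigma^{I}\vartheta_{I}{}^{A}=-(\nabla\sigma)^{A}$. The gauge
transformations are
\begin{equation}\label{gauge}
\Delta=\nabla\sigma+\lambda\, .
\end{equation}
Since $\nabla^{2}=0$, they give $\delta z=\nabla\lambda$. This is the usual
transformation of the connection $\cA$, together with
$\delta z=\lambda^{A}T_{A}z$ for all the other field strengths.

\subsection{Generality of the solution}\label{s23}

We will need the fact that, on a contractible region, every solution $z'$ of
Eq.~(\ref{bianchi}) is obtained in this way.

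The linear terms of $Q^{2}=0$ say that $Z^{2}=0$. The terms of
$Q^{2}z^{\alpha}$ bilinear in $F$ and in the field strengths of rank $|\alpha|$
are of three kinds: $F^{I}\vartheta_{I}{}^{A}T_{A}z$, terms in the image of $Z$,
and terms that contain $Zz$. Hence $\mathfrak{h}$ maps $\ker Z$ into
$\operatorname{im}Z$.\footnote{For $|\alpha|=2$ one polarizes in $F$ and takes
one argument in $\ker\vartheta$.}

Choose $A^{I}$ such that $\cA=\cA'$, and assume that $z$ and $z'$ agree in ranks
below $p$. Their difference $y$ in rank $p$ satisfies $Zy=0$ and
$\cD y\in\operatorname{im}Z$, by the Bianchi identities of the field strengths
of ranks $p-1$ and $p$. Thus $y$ is closed as a form with values in
$\ker Z/\operatorname{im}Z$, and $y=\dd\beta+Z\gamma$ with $Z\beta=0$. By
Eq.~(\ref{dz}), shifting the $(p-1)$-form potentials continuously by $\beta$
leaves the lower ranks unchanged and adds $\dd\beta$, modulo
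$\operatorname{im}Z$, in rank $p$. A shift of the $p$-form potentials removes
the remainder. Induction on $p$ completes the proof.

\section{Gauge-invariant action}\label{s3}

Until Section~\ref{s35} we assume that the hierarchy has a Hamiltonian.

\subsection{The Chern--Simons term}

Let $\epsilon$ multiply the components of a multiplet by
$\epsilon_{\alpha}=0,\tfrac12,1$ for $|\alpha|<d/2$, $|\alpha|=d/2$,
$|\alpha|>d/2$, respectively. Paired components have
$\epsilon_{\alpha}+\epsilon_{\beta}=1$. We define the $(d+1)$-form
\begin{equation}\label{P}
P\equiv(1-N)\Theta\, ,\qquad N\equiv\epsilon_{\alpha}z^{\alpha}\partial_{\alpha}\, .
\end{equation}
The first two terms of Eq.~(\ref{Theta}) have $N=1$, so $P$ does not contain
$\cA$. Any monomial with a factor of rank greater than $d/2+1$ drops out for the
same reason.

The form $P$ is closed. Evaluating $(Q,\epsilon Q)$ with each of
Eqs.~(\ref{ham2}) we get
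\begin{equation}\label{half}
\partial_{\epsilon Q}\Theta=\partial_{(1-\epsilon)Q}\Theta=\tfrac12 Q\Theta\, .
\end{equation}
Since $N\Theta=(Q,\epsilon z)$ and $Q^{2}=0$, we have
$QN\Theta=-(Q,\epsilon Q)=\tfrac12Q\Theta$, and the master equation gives
$QP=0$.

We take as CS term
\begin{equation}\label{LCS}
\boxed{\;\cL_{CS}=\sum_{1\leq p\leq d/2}\int_{0}^{1}\dd t\;\partial_{U_{p}}P(z(t))\;}
\end{equation}
where $z(t)$ is the solution of the $p$-th step of Eq.~(\ref{flow}). It is a
polynomial in the potentials of rank at most $d/2$ and their exterior
derivatives. The $\dd t$ component of $\dd P(\hat z)=0$ is
$\dot P=\dd\,\partial_{U_{p}}P$, and the steps with $p>d/2$ have
$\partial_{U_{p}}P=0$. Hence $\dd\cL_{CS}=P$ on a manifold of any dimension. On
the space of Section~\ref{s22}, the $\dd s$ component of this equation is
\begin{equation}\label{varP}
\delta\cL_{CS}\simeq\partial_{\Delta}P\, .
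\end{equation}

This variation has another form. For any $z$ and any $\xi$ of weight $-1$,
Eqs.~(\ref{parts}) and (\ref{ham2}) give
\begin{align}
(\nabla\xi,\epsilon z)&\simeq(\xi,\epsilon\cB+\epsilon Q-NQ)
=(\xi,\epsilon\cB)-\xi^{\alpha}(1-\epsilon_{\alpha}-N)\partial_{\alpha}\Theta\nonumber\\
&=(\xi,\epsilon\cB)-\partial_{\xi}P\, .\label{key}
\end{align}
Setting $\xi=\Delta$ and $\cB=0$, we arrive at
\begin{equation}\label{varCS}
\delta\cL_{CS}\simeq-(\delta z,\epsilon z)
=-\delta e^{r}\,\tilde e_{r}-\tfrac12(\delta G,G)\, .
\end{equation}

\subsection{Kinetic terms and duality relations}

The metric $g$ is inert under gauge transformations and the scalars transform as
$\delta\phi^{x}=\lambda^{A}k_{A}{}^{x}$. Let $\cL_{0}(g,\phi,e)$ be any local,
generally covariant Lagrangian that is invariant under these transformations and
$\delta e^{r}=(\nabla\lambda)^{r}$, for arbitrary forms $e^{r}$. The standard
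choice is the sum of the Einstein--Hilbert term, the gauged $\sigma$-model, the
scalar potential and the kinetic terms of the field strengths of rank below
$d/2$. Higher-derivative terms are allowed as well. We define $R_{r}$ by
\begin{equation}
\delta\cL_{0}\simeq\delta e^{r}R_{r}\qquad(g,\phi\text{ fixed})\, .
\end{equation}
The duality relations for these fields are $\tilde e_{r}=R_{r}$.

For even $d$, the possible values of the $G^{i}$ at a point form a symplectic
vector space with the product $(\cdot,\cdot)$. The twisted self-duality
constraint $G=JG$, where $J^{2}=1$ and $J$ is a scalar-dependent matrix times
$\star$, selects a Lagrangian subspace $\Lambda_{+}(g,\phi)$. As usual, we
require that moving the scalars by $\lambda^{A}k_{A}$ rotates $\Lambda_{+}$ by
$\lambda^{A}T_{A}$.

To write an action we choose a Lagrangian complement $\Lambda$ of $\Lambda_{+}$,
independent of $g$ and $\phi$. It defines $G^{*}$, $\cE$ and $\cL_{G}$ through
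\begin{equation}\label{LG}
G^{*}=G+\cE\, ,\quad G^{*}\in\Lambda_{+}\, ,\quad\cE\in\Lambda\, ,
\qquad \cL_{G}\equiv\tfrac12(G,\cE)\, .
\end{equation}
There are two natural choices.
\begin{enumerate}
\item[(a)] If $d$ is a multiple of 4, pick any symplectic frame
  $(G^{i})=(G^{a},G_{a})$ and let $\Lambda$ consist of the vectors with no
  electric components. The constraint takes the form $G_{a}=R_{a}$, where
  \begin{equation}\label{Ra}
  R_{a}=-\Re\mathfrak{e}\,\mathcal{N}_{ab}G^{b}-\Im\mathfrak{m}\,\mathcal{N}_{ab}\star G^{b}\, ,
  \qquad \cL_{G}=\tfrac12G^{a}(R_{a}-G_{a})\, .
  \end{equation}
  We do not assume that $\mathfrak{h}$ preserves $\Lambda$.
\item[(b)] For any even $d$, introduce a gauge-invariant auxiliary scalar $\tau$
  with timelike gradient $v=\dd\tau$, as in Ref.~\cite{PST}, and let $\Lambda$
  consist of the multiples of $v$. With $\Pi=v\wedge\imath_{v}/v^{2}$ one has
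  $J\Pi=(1-\Pi)J$ and $\cE=\Pi(JG-G)$. This choice needs no frame and covers the
  chiral forms of $d=6,10,\dots$.\footnote{Non-Abelian actions of this type were
  constructed for particular hierarchies in Refs.~\cite{Sam,BSS}.}
\end{enumerate}

Using $G=G^{*}-\cE$ and $\delta\cE=\delta G^{*}-\delta G$ in
$(G,\delta\cE)$, we find that a general variation gives
\begin{equation}\label{varLG}
\delta\cL_{G}=(\delta G,\cE+\tfrac12G)+\tfrac12(G^{*},\delta G^{*})-\tfrac12(\cE,\delta\cE)\, .
\end{equation}
Both subspaces are Lagrangian. Hence the second term depends only on $G^{*}$ and
on the displacement of $\Lambda_{+}$, and the third one vanishes when $\Lambda$
is fixed.

The complete Lagrangian is
\begin{equation}\label{L}
\boxed{\;\cL=\cL_{0}+\cL_{G}+\cL_{CS}\;}
\end{equation}
with $\cL_{G}$ absent for odd $d$.

\subsection{Equations of motion}

Let us define
\begin{equation}
z^{*}\equiv(e^{r},G^{*i},R_{r})\, ,\qquad \cE\equiv z^{*}-z\, ,\qquad\cB^{*}\equiv\cB(z^{*})\, ,
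\end{equation}
which extends the previous definition of $\cE$. The forms $z^{*}$ satisfy the
duality relations by construction, and the $z$ satisfy them when $\cE=0$.

For variations of the potentials, Eqs.~(\ref{varCS}) and (\ref{varLG}) add up to
\begin{equation}\label{var1}
\delta\cL\simeq(\delta z,\cE)\, .
\end{equation}
By Eqs.~(\ref{dz}) and (\ref{parts}) this is $(\Delta,\nabla\cE)$ up to an exact
form. Now $\cB(z+\cE)=\nabla\cE+O(\cE^{2})$. The components of $\cE$ have rank
at least $d/2$, so the quadratic terms can only occur in the Bianchi identity of
$K_{A}$, which is paired with $\Delta^{A}=0$. Therefore
\begin{equation}\label{var2}
\delta\cL\simeq(\Delta,\cB^{*})\, ,
\end{equation}
and the equations of motion of the potentials are exactly $\cB^{*\alpha}=0$ for
$|\alpha|\leq d-2$.

Next we vary only the scalars, by $\delta\phi^{x}=\lambda^{A}k_{A}{}^{x}$. The
invariance of $\cL_{0}$ gives $\delta\cL_{0}\simeq-(\nabla\lambda)^{r}R_{r}$,
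and the rotation of $\Lambda_{+}$ gives
$\delta\cL_{G}=-\tfrac12(\lambda^{A}T_{A}G^{*},G^{*})$. The sum is
$-(\nabla^{*}\lambda,\epsilon z^{*})$, where $\nabla^{*}$ is evaluated at
$z^{*}$. Applying Eq.~(\ref{key}) at $z^{*}$ and using $\partial_{\lambda}P=0$,
we obtain
\begin{equation}\label{var3}
\delta_{\phi}\cL\simeq-(\lambda,\cB^{*})\, .
\end{equation}
Thus the remaining identity, that of $K_{A}$, is the projection of the scalar
equations on $k_{A}$.

The Einstein and scalar equations come from $\cL_{0}$ and from the second term
of Eq.~(\ref{varLG}). They depend on the potentials only through $z^{*}$ and do
not involve $\Lambda$. In case (a) they are those of
$\cL_{0}+\tfrac12G^{a}R_{a}$. In case (b), the Noether identity of general
covariance makes the equation of $\tau$ a consequence of the others, because
$\dd\tau\neq0$.

We can now compare the action with the duality relations. A configuration with
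$\cE=0$ that obeys the Einstein and scalar equations solves all the equations of
motion. Conversely, in any solution the $z^{*}$ obey all the Bianchi identities.
By Section~\ref{s23} they are locally the field strengths of some potentials.
These potentials have $\cE=0$ and, with the same $g$ and $\phi$, solve the same
Einstein and scalar equations. The two formulations therefore have the same
local solutions $(g,\phi,z^{*})$.

\subsection{Gauge invariance}

The action is invariant under the transformations (\ref{gauge}) with the field
strengths replaced by $z^{*}$:
\begin{equation}\label{gauge2}
\Delta=\nabla^{*}\sigma+\lambda\, ,\qquad\delta\phi^{x}=\lambda^{A}k_{A}{}^{x}\, .
\end{equation}
Indeed, adding Eqs.~(\ref{var2}) and (\ref{var3}) and using Eqs.~(\ref{parts})
and (\ref{BB}) at $z^{*}$,
\begin{equation}
\delta\cL\simeq(\nabla^{*}\sigma,\cB^{*})\simeq-(\sigma,\nabla^{*}\cB^{*})=0\, .
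\end{equation}
No equation of motion has been used. By counting ranks, the replacement
$z\to z^{*}$ only affects the potentials of rank $d/2$ or higher. In $d=4$ it is
the modification of the 2-form transformations found in Ref.~\cite{dWST}.

\subsection{Necessity of the Hamiltonian}\label{s35}

Consider now any hierarchy with an invariant pairing $\omega$. Suppose that some
local term added to $\cL_{0}+\cL_{G}$ leads to Eq.~(\ref{var1}), that is, that
it has the variation (\ref{varCS}). We are going to show that a Hamiltonian
exists.

The second variation of an action is symmetric. For Eq.~(\ref{varCS}) this
means that $\int(\delta_{1}z,\delta_{2}z)=0$ for all compactly supported
variations of the potentials. Write $\delta_{1}z=\nabla\Delta$ and
$\delta_{2}z=\eta$, with $\nabla\eta=0$, and let $\Theta_{\alpha}$ denote the
right-hand side of Eq.~(\ref{ham}). Repeating the calculation that led to
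Eq.~(\ref{parts}), without assuming that $\Theta_{\alpha}$ is a gradient, we
find
\begin{equation}
(\nabla\Delta,\eta)\simeq-\Delta^{\alpha}\eta^{\beta}\rho_{\beta\alpha}(z)\, ,\qquad
\rho_{\beta\alpha}\equiv\partial_{\beta}\Theta_{\alpha}-(-1)^{|\alpha||\beta|}\partial_{\alpha}\Theta_{\beta}\, .
\end{equation}
The $\Delta^{\alpha}$ with $|\alpha|\geq2$ are arbitrary, so this $d$-form
vanishes pointwise. At a given point $z$ and $\eta$ can also take arbitrary
values, by a choice of $A^{I}$, of the $\dd U^{\alpha}$ and of their variations.

A polynomial of rank $d$ that vanishes on arbitrary forms in $d$ dimensions is
zero: one isolates any of its monomials by assigning disjoint sets of
$\dd x^{\mu}$ to the factors. Hence $\rho_{\beta\alpha}=0$ whenever one index
has rank at least 2. For the other components, the invariance of $\omega$ gives
$\Theta_{A}=f_{AB}{}^{C}\cA^{B}K_{C}$ plus terms without $\cA$, and
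$\rho_{BA}=0$ by the antisymmetry of the structure constants. It follows that
$\Theta_{\alpha}=\partial_{\alpha}\Theta$ with
$\Theta=\frac{1}{d+1}\sum_{\alpha}|\alpha|\,z^{\alpha}\Theta_{\alpha}$.

\section{The 8-dimensional theories}\label{s4}

\subsection{The Hamiltonian and the constraints}

We use the conventions of Section~3 of Ref.~\cite{LO}. The field strengths are
\begin{equation}
(e^{r})=(\cA^{A},F^{I},H_{m})\, ,\qquad (G^{i})=(G^{a},G_{a})\, ,\qquad
(\tilde e_{r})=(K_{A},\tF_{I},\tH^{m})\, ,
\end{equation}
and the potentials are $A^{I},B_{m},C^{i},\tilde B^{m},\tilde A_{I},D_{A}$. The
pairing of the 4-forms is
$\Omega_{ij}=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Symplectic indices are lowered by $V_{i}=\Omega_{ij}V^{j}$, and
$X_{I}=\vartheta_{I}{}^{A}T_{A}$.

There are seven ways of writing 9 as a sum of ranks between 2 and 7. The most
general Hamiltonian is therefore Eq.~(\ref{Theta}) with
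\begin{align}
\mu_{A}={}&T_{A}{}^{I}{}_{J}F^{J}\tF_{I}+T_{A}{}^{m}{}_{n}\tH^{n}H_{m}-\tfrac12T_{A\,ij}G^{ij}\, ,\\
\Theta_{0}={}&\vartheta_{I}{}^{A}F^{I}K_{A}+Z^{Im}H_{m}\tF_{I}+Z_{im}G^{i}\tH^{m}-d_{mIJ}F^{IJ}\tH^{m}\nonumber\\
&-d_{iI}{}^{m}G^{i}F^{I}H_{m}+\tfrac13d^{mnp}H_{mnp}+d^{m}{}_{IJK}F^{IJK}H_{m}\, .
\end{align}
Its coefficients are the seven tensors of Ref.~\cite{LO}, and Eq.~(\ref{ham})
gives the Bianchi identities of that paper, Eqs.~(\ref{B1})--(\ref{B2}).

The terms of the master equation that contain $\cA$ state that the $T_{A}$
represent $\mathfrak{h}$ and that the seven tensors are gauge invariant. By
Eq.~(\ref{half}), the other terms are
\begin{equation}\label{W}
F^{I}\vartheta_{I}{}^{A}\mu_{A}+Z^{Im}H_{m}\frac{\partial\Theta_{0}}{\partial F^{I}}
+(Z_{im}G^{i}-d_{mIJ}F^{IJ})\frac{\partial\Theta_{0}}{\partial H_{m}}-\tfrac12V^{i}V_{i}=0\, ,
\end{equation}
with $V_{i}=Z_{im}\tH^{m}-d_{iI}{}^{m}F^{I}H_{m}$. This expression contains ten
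types of monomials. Their coefficients, listed in Eq.~(\ref{constraints}), are
the ten algebraic constraints of Ref.~\cite{LO}.\footnote{The last of them,
$d_{m(IJ}d^{m}{}_{KLM)}=0$, was imposed there to exclude an $F^{4}$ term from
$\cD K_{A}$. Such a term is incompatible with Eq.~(\ref{Theta}), so
Section~\ref{s35} shows that it would obstruct the CS term.} Consequently, the
results of Section~\ref{s3} apply to all the theories of that paper.

\subsection{Field strengths up to the 7-forms}

We introduce the abbreviations
\begin{equation}
\begin{gathered}
y^{I}=X_{J}{}^{I}{}_{K}A^{JK}\, ,\qquad u_{m}=d_{mIJ}A^{I}\dd A^{J}\, ,\qquad w_{m}=d_{mIJ}A^{I}y^{J}\, ,\\
s^{mn}=d_{iI}{}^{m}d^{i}{}_{J}{}^{n}A^{IJ}=s^{nm}\, ,\qquad b^{I}=Z^{Im}B_{m}\, .
\end{gathered}
\end{equation}
The first step of Eq.~(\ref{flow}) is
\begin{equation}
\begin{aligned}
\dot F^{I}&=\dd A^{I}-t\,y^{I}\, ,&
\dot{\tH}{}^{m}&=-d_{iI}{}^{m}A^{I}G^{i}+3d^{m}{}_{IJK}A^{I}F^{JK}\, ,\\
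\dot H_{m}&=-2d_{mIJ}A^{I}F^{J}\, ,&
\dot{\tF}_{I}&=2d_{mIJ}A^{J}\tH^{m}-6d^{m}{}_{IJK}A^{J}F^{K}H_{m}\, ,\\
\dot G^{i}&=d^{i}{}_{I}{}^{m}A^{I}H_{m}\, ,&
\dot K_{A}&=T_{A}{}^{I}{}_{J}A^{J}\tF_{I}\, .
\end{aligned}
\end{equation}
We mark its final values with a box. The values at time $t$ follow from them by
$A\to tA$. If $\langle\cdot\rangle$ divides each monomial of degree $k$ in $A$
and $\dd A$ by $k+1$, they are
\begin{equation}
\begin{aligned}
\Box F^{I}&=\dd A^{I}-\tfrac12y^{I}\, ,\qquad
\Box H_{m}=-u_{m}+\tfrac13w_{m}\, ,\\
\Box G^{i}&=-d^{i}{}_{I}{}^{m}A^{I}(\tfrac13u_{m}-\tfrac1{12}w_{m})\, ,\\
\Box\tH^{m}&=s^{mn}(\tfrac1{12}u_{n}-\tfrac1{60}w_{n})
+d^{m}{}_{IJK}A^{I}(\dd A^{J}\dd A^{K}-\tfrac34\dd A^{J}y^{K}+\tfrac3{20}y^{JK})\, ,\\
\Box\tF_{I}&=2d_{mIJ}A^{J}\langle\Box\tH^{m}\rangle-6d^{m}{}_{IJK}A^{J}\langle\Box F^{K}\Box H_{m}\rangle\, ,\\
\Box K_{A}&=T_{A}{}^{I}{}_{J}A^{J}\langle\Box\tF_{I}\rangle\, .
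\end{aligned}
\end{equation}

The second step is
\begin{equation}
\begin{aligned}
\dot F^{I}&=b^{I}\, ,&\dot{\tH}{}^{m}&=2d^{mnp}B_{n}H_{p}\, ,\\
\dot H_{m}&=\cD B_{m}\, ,&\dot{\tF}_{I}&=B_{m}(d_{iI}{}^{m}G^{i}-3d^{m}{}_{IJK}F^{JK})\, ,\\
\dot G^{i}&=d^{i}{}_{I}{}^{m}B_{m}F^{I}\, ,&\dot K_{A}&=-T_{A}{}^{m}{}_{n}B_{m}\tH^{n}\, .
\end{aligned}
\end{equation}
At its end the 4- and 5-forms are
\begin{equation}
G'^{i}=\Box G^{i}+d^{i}{}_{I}{}^{m}B_{m}(\Box F^{I}+\tfrac12b^{I})\, ,\qquad
\tH'^{m}=\Box\tH^{m}+d^{mnp}B_{n}(2\Box H_{p}+\cD B_{p})\, .
\end{equation}
The third step is
\begin{equation}
\begin{gathered}
\dot H_{m}=Z_{im}C^{i}\, ,\qquad \dot G^{i}=\cD C^{i}\, ,\qquad
\dot{\tH}{}^{m}=-d_{iI}{}^{m}F^{I}C^{i}\, ,\\
\dot{\tF}_{I}=d_{iI}{}^{m}C^{i}H_{m}\, ,\qquad \dot K_{A}=-T_{A\,ij}C^{i}G^{j}\, ,
\end{gathered}
\end{equation}
and in the later steps the right-hand sides do not depend on $t$. We get
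\begin{equation}
\begin{aligned}
F^{I}&=\Box F^{I}+b^{I}\, ,&
G^{i}&=G'^{i}+\cD C^{i}-Z^{i}{}_{m}\tilde B^{m}\, ,\\
H_{m}&=\Box H_{m}+\cD B_{m}+Z_{im}C^{i}\, ,&
\tH^{m}&=\tH'^{m}-d_{iI}{}^{m}F^{I}C^{i}+\cD\tilde B^{m}+Z^{Im}\tilde A_{I}\, ,
\end{aligned}
\end{equation}
in agreement with Ref.~\cite{LO}, and the complete 6- and
7-forms\footnote{Ref.~\cite{LO} gives the term $d_{iI}{}^{m}B_{m}\Box G^{i}$
with the opposite sign. Ours is required by the term $d_{iI}{}^{m}G^{i}H_{m}$ of
the Bianchi identity.}
\begin{align}
\tF_{I}={}&\cD\tilde A_{I}+2d_{mIJ}F^{J}\tilde B^{m}+d_{iI}{}^{m}C^{i}(H_{m}-\tfrac12Z_{jm}C^{j})\nonumber\\
&+d_{iI}{}^{m}B_{m}\big[\Box G^{i}+d^{i}{}_{J}{}^{n}B_{n}(\tfrac12\Box F^{J}+\tfrac16b^{J})\big]\nonumber\\
&-d^{m}{}_{IJK}B_{m}(3\Box F^{J}\Box F^{K}+3\Box F^{J}b^{K}+b^{JK})+\Box\tF_{I}-\vartheta_{I}{}^{A}D_{A}\, ,\\[2mm]
K_{A}={}&\cD D_{A}+T_{A}{}^{I}{}_{J}F^{J}\tilde A_{I}+T_{A}{}^{m}{}_{n}\tilde B^{n}H_{m}
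-T_{A\,ij}C^{i}(G'^{j}+\tfrac12\cD C^{j})\nonumber\\
&-T_{A}{}^{m}{}_{n}B_{m}\big[\Box\tH^{n}+d^{npq}B_{p}(\Box H_{q}+\tfrac13\cD B_{q})\big]
+\Box K_{A}+Y_{A}{}^{\sharp}E_{\sharp}\, .\label{K}
\end{align}

The last term vanishes for generators of $\mathfrak{h}$. With it,
Eq.~(\ref{K}) holds for all the generators of the global symmetry group. Here
$c^{\sharp}$ stands for the coefficients of $\Theta_{0}$,
$Y_{A}{}^{\sharp}=\delta_{A}c^{\sharp}$ is their global variation, and the
$E_{\sharp}$ are 7-form potentials. Following Ref.~\cite{LO}, their field
strengths $L_{\sharp}$ enter through
\begin{equation}
\cD K_{A}=\mu_{A}+Y_{A}{}^{\sharp}L_{\sharp}\, ,\qquad
\cD L_{\sharp}=-\partial\Theta_{0}/\partial c^{\sharp}\, .
\end{equation}
The terms of $Q^{2}K_{A}$ that contain $\cA$ vanish by gauge covariance. The
others add up to
$-\delta_{A}\Theta_{0}-Y_{A}{}^{\sharp}\,\partial\Theta_{0}/\partial c^{\sharp}$,
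with $\delta_{A}$ acting on the field strengths. This is zero because all the
indices of $\Theta_{0}$ are contracted. Thus Section~\ref{s21} applies, and a
seventh step produces the last term of Eq.~(\ref{K}).

\subsection{The complete action}

Equation~(\ref{P}) gives
\begin{equation}
P=-\tfrac12Z_{im}G^{i}\tH^{m}-\tfrac12d_{iI}{}^{m}G^{i}F^{I}H_{m}
+\tfrac13d^{mnp}H_{mnp}+d^{m}{}_{IJK}F^{IJK}H_{m}\, .
\end{equation}
The integrands of the four steps in Eq.~(\ref{LCS}) are, in order,
\begin{equation}
\begin{gathered}
A^{I}(-\tfrac12d_{iI}{}^{m}G^{i}+3d^{m}{}_{IJK}F^{JK})H_{m}\, ,\\
B_{m}(-\tfrac12d_{iI}{}^{m}G^{i}F^{I}+d^{mnp}H_{np}+d^{m}{}_{IJK}F^{IJK})\, ,\\
-\tfrac12C^{i}(Z_{im}\tH^{m}+d_{iI}{}^{m}F^{I}H_{m})\, ,\qquad
-\tfrac12Z_{im}\tilde B^{m}G^{i}\, .
\end{gathered}
\end{equation}
To integrate them we use the symmetry of $s^{mn}$, the antisymmetry of
$d_{iI}{}^{m}d^{i}{}_{J}{}^{n}B_{mn}$ in $I,J$, the antisymmetry of $C^{ij}$,
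and $Z^{i}{}_{m}Z_{in}=0$. With the standard kinetic terms and the choice (a),
the action is
\begin{align}
S=\int\Big\{&-\star R+\tfrac12\mathcal{G}_{xy}\cD\phi^{x}\star\cD\phi^{y}
+\tfrac12\mathcal{M}_{IJ}F^{I}\star F^{J}+\tfrac12\mathcal{M}^{mn}H_{m}\star H_{n}-\star V\nonumber\\
&+\tfrac12G^{a}(R_{a}-G_{a})+\cL_{A}+\cL_{B}+\cL_{C}\Big\}\, ,\label{S8}
\end{align}
where
\begin{align}
\cL_{A}={}&\tfrac1{504}s^{mn}u_{m}w_{n}
-d^{m}{}_{IJK}A^{I}\big(\tfrac35\dd A^{J}\dd A^{K}-\tfrac12\dd A^{J}y^{K}+\tfrac3{28}y^{JK}\big)u_{m}\nonumber\\
&+d^{m}{}_{IJK}A^{I}\big(\tfrac16\dd A^{J}\dd A^{K}-\tfrac17\dd A^{J}y^{K}+\tfrac1{32}y^{JK}\big)w_{m}\, ,\\[2mm]
\cL_{B}={}&-\tfrac12d_{iI}{}^{m}B_{m}\Box G^{i}(\Box F^{I}+\tfrac12b^{I})
-\tfrac1{12}d_{iI}{}^{m}d^{i}{}_{J}{}^{n}B_{mn}b^{I}\Box F^{J}\nonumber\\
&+d^{mnp}B_{m}\big(\Box H_{n}\Box H_{p}+\Box H_{n}\cD B_{p}+\tfrac13\cD B_{n}\cD B_{p}\big)\nonumber\\
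&+d^{m}{}_{IJK}B_{m}\big(\Box F^{I}\Box F^{J}\Box F^{K}+\tfrac32\Box F^{I}\Box F^{J}b^{K}
+\Box F^{I}b^{JK}+\tfrac14b^{IJK}\big)\, ,\\[2mm]
\cL_{C}={}&-\tfrac12C^{i}\big(Z_{im}\tH'^{m}+d_{iI}{}^{m}F^{I}H_{m}\big)-\tfrac12Z_{im}\tilde B^{m}G^{i}\, .\label{L34}
\end{align}
The term $\cL_{C}$ combines the third and fourth steps. Only
$\tfrac12G^{a}(R_{a}-G_{a})$ depends on the frame. Replacing it by the
$\cL_{G}$ of choice (b) gives a manifestly symplectic-covariant action.

Equations~(\ref{var2}) and (\ref{var3}) reproduce the field equations that
Ref.~\cite{LO} inferred from the Noether identities, up to terms proportional to
the equations of the magnetic potentials.

\subsection{Gaugings that mix electric and magnetic 3-forms}

Equation~(\ref{old}) has not been used anywhere. The simplest theory that
violates it has one 1-form $A$, one 2-form $B$ and one electric 3-form $C$, with
$Z_{i}=(\zeta,0)$, $d_{i}=(\nu,0)$ and $\zeta\nu\neq0$. The gauge generator acts
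only on the 3-forms and on the axion $\chi=\Re\mathfrak{e}\,\mathcal{N}$. Its
only non-zero component is $X_{11}=-2\zeta\nu$, the remaining $Z$- and
$d$-tensors vanish, and all the constraints hold. Since this generator is a
non-zero nilpotent $2\times2$ matrix, it is not diagonal in any frame, and
Eq.~(\ref{old}) fails in all of them.

The field strengths are $F=\dd A$, $H=\dd B+\zeta C$, $G^{1}=\dd C$ and
\begin{equation}
G^{2}=\dd C^{2}+2\zeta\nu AC+\nu FB-\zeta\tilde B\, .
\end{equation}
We have $\cL_{A}=\cL_{B}=0$ and $-\tfrac12G^{1}G^{2}+\cL_{C}\simeq-\nu AHG^{1}$.
The metric-independent part of the Lagrangian is then
\begin{equation}
-\tfrac12\chi\,G^{1}G^{1}-\nu AHG^{1}\, .
\end{equation}
Its invariance can be checked directly. Under $\delta A=\dd\sigma$ and
$\delta\chi=2\zeta\nu\sigma$, the first term varies by
$-\zeta\nu\sigma G^{1}G^{1}$. The second one varies by the opposite amount, up
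to a total derivative, because $\dd H=\zeta G^{1}$. The cancellation relies on
the term $X_{I\,ab}A^{I}C^{a}G^{b}$ contained in $-\tfrac12G^{a}G_{a}$, an
analogue of the generalized CS terms of $d=4$ \cite{dWST}.

The same situation arises in maximal supergravity. There $I=(l,n)$ and
$d^{i}{}_{(ln)}{}^{m}=\delta^{i}_{l}\delta^{m}_{n}$ \cite{LO2}, so the
constraints give $X_{(ln)\,ij}=-2Z_{(i|n}\Omega_{|j)l}$. For fixed $n$, the
contraction with $Z^{l}{}_{n}$ is the nilpotent generator $-2Z_{in}Z_{jn}$.
Hence every gauging with $Z_{im}\neq0$ violates Eq.~(\ref{old}) in every frame.
These are the gaugings that involve the SL$(2,\mathbb{R})$ factor, described in
Ref.~\cite{dRDY}.

\section{Conclusions}\label{s5}

We have reduced the construction of the action of a tensor hierarchy, in any
dimension $d\geq3$, to the choice of kinetic terms and of a solution of the
master equation. The field strengths, the gauge transformations and the CS term
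then follow from finitely many integrations of polynomials in one variable. The
existence of the Hamiltonian is both necessary and sufficient for a CS term with
the variation (\ref{varCS}).

In eight dimensions this completes the action and the 6- and 7-form field
strengths of Ref.~\cite{LO}. It also extends the action to the gaugings that mix
electric and magnetic 3-forms, which that paper had excluded.

Our treatment is classical, bosonic and local. It does not cover gaugings that
rescale the metric, Bianchi identities with Lorentz CS terms, or flux
quantization. The scalar potential is an arbitrary gauge-invariant function
here, and in a supergravity it has to be fixed by supersymmetry.

\appendix
\section{Summary of relations for the 8-dimensional theory}

\subsection{Bianchi identities}

For generators of the gauge algebra,
\begin{align}
\cD F^{I}&=Z^{Im}H_{m}\, ,\label{B1}\\
\cD H_{m}&=-d_{mIJ}F^{IJ}+Z_{im}G^{i}\, ,\\
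\cD G^{i}&=d^{i}{}_{I}{}^{m}F^{I}H_{m}-Z^{i}{}_{m}\tH^{m}\, ,\\
\cD\tH^{m}&=-d_{iI}{}^{m}G^{i}F^{I}+d^{mnp}H_{np}+d^{m}{}_{IJK}F^{IJK}+Z^{Im}\tF_{I}\, ,\\
\cD\tF_{I}&=2d_{mIJ}F^{J}\tH^{m}+d_{iI}{}^{m}G^{i}H_{m}-3d^{m}{}_{IJK}F^{JK}H_{m}-\vartheta_{I}{}^{A}K_{A}\, ,\\
\cD K_{A}&=\mu_{A}\, .\label{B2}
\end{align}

\subsection{Constraints}

Each constraint is labeled by its monomial in Eq.~(\ref{W}).
\begin{equation}\label{constraints}
\begin{array}{ll}
H_{m}K_{A}: & Z^{Im}\vartheta_{I}{}^{A}=0\, ,\\[1mm]
G^{i}\tF_{I}: & Z_{im}Z^{Im}=0\, ,\\[1mm]
\tH^{mn}: & Z^{i}{}_{m}Z_{in}=0\, ,\\[1mm]
F^{JK}\tF_{I}: & X_{(J}{}^{I}{}_{K)}=Z^{Im}d_{mJK}\, ,\\[1mm]
F^{I}H_{m}\tH^{n}: & X_{I}{}^{m}{}_{n}+2d_{nIJ}Z^{Jm}=Z_{in}d^{i}{}_{I}{}^{m}\, ,\\[1mm]
F^{I}G^{ij}: & X_{I\,ij}=-2Z_{(i|m}d_{|j)I}{}^{m}\, ,\\[1mm]
G^{i}H_{mn}: & d_{iI}{}^{[m|}Z^{I|n]}=-Z_{ip}d^{pmn}\, ,\\[1mm]
G^{i}F^{IJK}: & d_{i(I|}{}^{m}d_{m|JK)}=-Z_{im}d^{m}{}_{IJK}\, ,\\[1mm]
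F^{IJ}H_{mn}: & d^{i}{}_{(I|}{}^{m}d_{i|J)}{}^{n}+2d^{mnp}d_{pIJ}+6d^{[m|}{}_{IJK}Z^{K|n]}=0\, ,\\[1mm]
F^{IJKLM}: & d_{m(IJ}d^{m}{}_{KLM)}=0\, .
\end{array}
\end{equation}

\subsection{Gauge transformations of the action}

For the potentials that occur in Eq.~(\ref{S8}), the covariant variations
(\ref{gauge2}) are
\begin{align}
\Delta A^{I}&=\cD\sigma^{I}-Z^{Im}\sigma_{m}\, ,\\
\Delta B_{m}&=\cD\sigma_{m}+2d_{mIJ}F^{I}\sigma^{J}-Z_{im}\sigma^{i}\, ,\\
\Delta C^{i}&=\cD\sigma^{i}-d^{i}{}_{I}{}^{m}(\sigma^{I}H_{m}+F^{I}\sigma_{m})+Z^{i}{}_{m}\tilde\sigma^{m}\, ,\\
\Delta\tilde B^{m}&=\cD\tilde\sigma^{m}+d_{iI}{}^{m}(\sigma^{I}G^{*i}+F^{I}\sigma^{i})-2d^{mnp}\sigma_{n}H_{p}\nonumber\\
&\quad-3d^{m}{}_{IJK}\sigma^{I}F^{JK}-Z^{Im}\tilde\sigma_{I}\, ,
\end{align}
with $(G^{*i})=(G^{a},R_{a})$.

\end{document}
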